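\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{{\bf A short proof of the symmetry criteria for semimartingales on Lie groups and for SDEs with jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Albeverio, De Vecchi, Morando and Ugolini which describes the gauge symmetries of a semimartingale on a Lie group through its characteristics. A uniqueness property of the stochastic integral takes the place of the second order chain rule computations and of the isometric embedding used before. The same argument yields the criterion for time symmetries and the symmetry theorems for SDEs with jumps. A drift term in the original statement is corrected, and the criterion is shown to need checking only on deterministic step functions.
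\end{abstract}

\section{Introduction}

Brownian motion keeps its law when its increments are rotated in a predictable way, or when they are rescaled and the clock is changed accordingly. On these two facts rests the symmetry analysis of Brownian stochastic differential equations (SDEs) in \cite{DMU}. Albeverio, De Vecchi, Morando and Ugolini \cite{ADMU} extended both of them, under the names of gauge and time symmetry, to c\`adl\`ag semimartingales on a Lie group. Their central result, \cite[Theorem 3.8]{ADMU}, is a criterion for gauge symmetry in terms of the characteristic triplet. It comes with a version for time symmetries (Theorem 4.7 there) and with a description of the symmetries of the SDEs driven by such noises (Theorems 5.3, 5.9 and 5.11).\\

The proofs in \cite{ADMU} are computations in coordinates. To change the noise in an SDE, one integral equation is inserted into another and the terms are regrouped by the second order chain rule. Diffeomorphisms require two more computations of this kind. The characteristics are constructed from an isometric embedding of the group, specially chosen extensions of test functions and the derivatives of a pseudoinverse matrix, and their transformation rule is a further computation. The later papers \cite{ADMU2,ADMU3} keep this method. In vector spaces, \v{C}ern\'y and Ruf \cite{CR} developed a general calculus of predictable functions of increments, starting from a formula of \'Emery \cite{Emery78}, and used it to transform characteristics. Their composition theorem is also proved through the chain rule.\\

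Here we avoid these computations. Up to terms of third order, an integrand is a quadratic polynomial in the increments of the coordinates. An integral is therefore known as soon as it is linear, turns products into brackets, sums the terms of third order along the jumps, and is correct on the coordinates. The first three rules are visibly preserved by composition with a smooth map, and the fourth is the SDE itself. This gives a substitution rule (Theorem \ref{theorem_substitution}) on arbitrary manifolds, from which every transformation formula is read off. The same quadratic expansion, in exponential coordinates, gives the characteristics.

The integral in question is Cohen's integral of forms of order two \cite{Cohen} (see \cite[Section 3]{Okazaki} for a summary). The idea of describing such integrals by axioms, and SDEs by pulling back forms, comes from the second order calculus of Schwartz, Meyer and \'Emery \cite{Emery89} and from its extension to jumps in \cite{Cohen}. We claim no novelty for these tools, only for the resulting proof, and we prove the properties of the integral that we use. No result of \cite{ADMU,ADMU2,ADMU3,CR} is assumed. We rely on stochastic calculus in $\R^d$ \cite{Jacod,JS,Protter}, on the existence of embeddings and tubular neighbourhoods and, as \cite{ADMU} does, on existence and uniqueness for SDEs.\\

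Two points in the statement of \cite[Theorem 3.8]{ADMU} call for arguments that have no counterpart in that paper. First, the condition is stated only for those gauge processes which leave the filtration generalized natural, whereas its sufficiency concerns all gauge processes. We fill this gap. Second, the drift identity is printed with the compensator of the original process in place of that of the transformed one. We prove that the printed identity is still necessary, and we show by an example that it has to be corrected in order to be sufficient.\\

Section \ref{section_SDE} contains the substitution rule. The main theorem is proved in Section \ref{section_gauge}, whose last subsection settles the two points just mentioned. Sections \ref{section_time} and \ref{section_symmetry} treat time symmetries and symmetries of SDEs.

\section{Integrals and SDEs with jumps on manifolds}\label{section_SDE}

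Filtrations satisfy the usual conditions and repeated indices are summed. A semimartingale on a manifold $M$ is a c\`adl\`ag process $X$ such that $f(X)$ is a real semimartingale for all $f\in\cinf(M)$. A process with values in a metric space is locally bounded if it stays in a compact set on each interval $(0,\tau_k]$, for some stopping times $\tau_k\uparrow\infty$.

\subsection{The integral along a semimartingale}

\begin{definition}
A \emph{predictable map} between two manifolds is a family $\theta_t(y)=\Theta(K_t,y)$, where $K$ is a locally bounded predictable process in a metric space, and $\Theta$ is smooth in $y$ and jointly continuous together with its $y$-derivatives. An \emph{integrand} along a semimartingale $X$ on $M$ is a predictable map $\varphi:M\to\R$ with $\varphi_t(X_{t-})=0$. It is \emph{flat} if its first and second derivatives at $X_{t-}$ vanish too.
\end{definition}

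Predictable maps are closed under composition, and integrands form an algebra. Each $f\in\cinf(M)$ gives the integrand $\delta f=f-f(X_-)$.

Let $u:M\to\R^d$ be an embedding and put $U=u(X)$. Extend $\varphi$ to a predictable map $\bar\varphi$ on a neighbourhood of $u(M)$, for instance by composing it with a smooth retraction onto $M$. Writing $\varphi_i,\varphi_{ij}$ for the partial derivatives of $\bar\varphi$ at $U_-$, we set
\begin{equation}\label{equation_integral}
I_X(\varphi)=\int\varphi_i\,dU^i+\frac12\int\varphi_{ij}\,d[U^i,U^j]^c+\sum\big(\varphi(X)-\varphi_i\,\Delta U^i\big).
\end{equation}
Here and below integrals and sums run over $(0,t]$ and the time variable is omitted. Along each path the summands are $O(|\Delta U|^2)$, so the sum converges absolutely. Note that $\Delta I_X(\varphi)=\varphi(X)$.

\begin{lemma}\label{lemma_unique}
The map $I=I_X$ depends neither on the embedding nor on the extension, and
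\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $I(H\varphi+\psi)=\int H\,dI(\varphi)+I(\psi)$ for real, locally bounded, predictable $H$;
\item $I(\varphi\psi)=[I(\varphi),I(\psi)]$;
\item $I(\varphi)=\sum\varphi(X)$ for flat $\varphi$;
\item $I(\delta f)=f(X)-f(X_0)$ for $f\in\cinf(M)$.
\end{enumerate}
Any map from integrands to real semimartingales which satisfies \textup{(i)--(iii)}, and \textup{(iv)} for the components of one embedding, is equal to $I_X$.
\end{lemma}
\begin{proof}
Define $I$ first with a fixed embedding and a fixed retraction. Then (i) and (iii) are clear and (iv) is It\^o's formula. Both sides of (ii) equal $\int\varphi_i\psi_j\,d[U^i,U^j]^c+\sum\varphi(X)\psi(X)$.

Now take any embedding $u$ and any extension. By Taylor's formula,
$$\varphi=\varphi_i\,\delta u^i+\tfrac12\varphi_{ij}\,\delta u^i\,\delta u^j+\rho\qquad\text{with $\rho$ flat.}$$
If $J$ satisfies (i)--(iii), and (iv) for the $u^i$, it follows that
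$$J(\varphi)=\int\varphi_i\,dU^i+\frac12\int\varphi_{ij}\,d[U^i,U^j]+\sum\rho(X).$$
Moving the jumps of the bracket into the sum, we find the right-hand side of \eqref{equation_integral}. As $I$ is one such $J$, both independence and uniqueness follow.
\end{proof}

\subsection{Geometrical SDEs and the substitution rule}

Let $X$ and $Z$ be semimartingales on manifolds $M$ and $N$, and let $\theta:N\to M$ be a predictable map with $\theta(Z_-)=X_-$. For an embedding $v$ of $M$ consider the equations
\begin{equation}\label{equation_SDE}
v^i(X)-v^i(X_0)=I_Z(\delta v^i\circ\theta).
\end{equation}
When $\theta(y)=\overline\Psi_K(X_-,y,Z_-)$ and $I_Z$ is written out as in \eqref{equation_integral}, these are the equations which define the geometrical SDE $\overline\Psi_K$ in \cite[Definition 2.2]{ADMU}. (The bracket in that definition is to be read as the continuous one, as it is written in \cite{ADMU2}.)

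\begin{theorem}\label{theorem_substitution}
If \eqref{equation_SDE} holds for one embedding $v$, then $X=\theta(Z)$ and $I_X(\varphi)=I_Z(\varphi\circ\theta)$ for every integrand $\varphi$ along $X$.
\end{theorem}
\begin{proof}
Taking jumps in \eqref{equation_SDE} gives $v(X)=v(\theta(Z))$, that is $X=\theta(Z)$. Composition with $\theta$ preserves linear combinations, products and flatness. Hence $J(\varphi)=I_Z(\varphi\circ\theta)$ satisfies (i)--(iii), while \eqref{equation_SDE} is (iv) for the $v^i$. By Lemma \ref{lemma_unique}, $J=I_X$.
\end{proof}

\subsection{Canonical SDEs}

From now on $N$ is a Lie group, $Z_0=1_N$ and $\Delta Z=ZZ_-^{-1}$. For a predictable map $F:N\to\R$ with $F(1_N)=0$ we write $\int F(dZ)$ for the integral $I_Z$ of $y\mapsto F(yZ_-^{-1})$.

The canonical SDE with coefficient $\Psi_k(x,z)$, where $\Psi_k(x,1_N)=x$, is the case $\theta(y)=\Psi_K(X_-,yZ_-^{-1})$ of \eqref{equation_SDE}. By Theorem \ref{theorem_substitution} it is equivalent to
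\begin{equation}\label{equation_canonical}
f(X)-f(X_0)=\int\big[f(\Psi_K(X_-,dZ))-f(X_-)\big]\qquad\text{for all }f\in\cinf(M).
\end{equation}
Given $X_0$, it has a unique solution up to a strictly positive explosion time \cite[Theorem 2]{Cohen}. As usual for strong solutions, $X$ is a non-anticipating function of the data $(X_0,K,Z)$, and this function depends only on the law of the data.

If $S:N\to N$ is a predictable map fixing $1_N$, the notation $d\tilde Z=S(dZ)$ means that $\tilde Z$ starts at $1_N$ and solves the canonical SDE with coefficient $S(z)x$. For this equation Theorem \ref{theorem_substitution} reads
\begin{equation}\label{equation_change}
\Delta\tilde Z=S(\Delta Z),\qquad\int F(d\tilde Z)=\int(F\circ S)(dZ).
\end{equation}
In particular, by \eqref{equation_canonical}, transforming with $S$ and then with $S'$ is the same as transforming with $S'\circ S$. As in \cite{ADMU}, where the definitions of gauge and time symmetry presuppose it, the transformed noises are taken to be defined for all times.

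\section{Gauge symmetries of Lie group valued semimartingales}\label{section_gauge}

\subsection{The characteristic triplet}

Fix a basis $Y_1,\dots,Y_n$ of right-invariant vector fields on $N$ and Hunt functions $h^1,\dots,h^n$. These are bounded, measurable, compactly supported and smooth near $1_N$, with $h^\alpha(1_N)=0$ and $Y_\beta h^\alpha(1_N)=\delta^\alpha_\beta$. Let $\mu$ be the random measure which counts the pairs $(t,\Delta Z_t)$ with $\Delta Z_t\ne1_N$.

Following \cite[Definition 3.4]{ADMU}, $Z$ has \emph{triplet} $(b,A,\nu)$ if $\nu$ is the compensator of $\mu$, and $b$ and $A$ are predictable processes of finite variation, null at $0$, with $A$ continuous and symmetric, such that for bounded $f,f'\in\cinf(N)$ one has $[f(Z),f'(Z)]^c=\int(Y_\alpha f\,Y_\beta f')(Z_-)\,dA^{\alpha\beta}$ and
\begin{multline}\label{equation_martingale}
f(Z)-f(Z_0)-\int Y_\alpha f(Z_-)\,db^\alpha-\frac12\int Y_\alpha Y_\beta f(Z_-)\,dA^{\alpha\beta}\\
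-\sum\big(f(Z)-f(Z_-)-Y_\alpha f(Z_-)\,h^\alpha(\Delta Z)\big)
\end{multline}
is a local martingale.

Choose $k^\alpha\in\cinf(N)$ equal to the exponential coordinates near $1_N$, and put
$$\xi^\alpha=\int k^\alpha(dZ)+\sum(h^\alpha-k^\alpha)(\Delta Z).$$
The sum converges absolutely, because $h-k=O(|k|^2)$ near $1_N$ and the $k(\Delta Z)$ are the jumps of a semimartingale. The process $\xi$ is a variant of the stochastic logarithm of $Z$ (compare \cite{Estrade}). Its jumps $h(\Delta Z)$ are bounded, so it is a special semimartingale.

\begin{lemma}\label{lemma_triplet}
The semimartingale $Z$ has exactly one triplet: $b$ is the predictable finite variation part of $\xi$, and $A^{\alpha\beta}=[\xi^\alpha,\xi^\beta]^c$. Moreover, with $F_\alpha=Y_\alpha F(1_N)$ and $F_{\alpha\beta}=Y_\alpha Y_\beta F(1_N)$,
\begin{equation}\label{equation_Ito}
\int F(dZ)=\int F_\alpha\,d\xi^\alpha+\frac12\int F_{\alpha\beta}\,dA^{\alpha\beta}+\sum\big(F(\Delta Z)-F_\alpha h^\alpha(\Delta Z)\big).
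\end{equation}
\end{lemma}
\begin{proof}
The function $F-F_\alpha k^\alpha-\frac12F_{\alpha\beta}k^\alpha k^\beta$ is flat at $1_N$, so (i)--(iii) give \eqref{equation_Ito}. For $F(z)=f(zZ_-)-f(Z_-)$ we have $F_\alpha=Y_\alpha f(Z_-)$ and $F_{\alpha\beta}=Y_\alpha Y_\beta f(Z_-)$ by right invariance. Thus \eqref{equation_Ito} gives the formula for the brackets, and shows that \eqref{equation_martingale} is the local martingale $\int Y_\alpha f(Z_-)\,d(\xi-b)^\alpha$. For uniqueness let $f,f'$ run through the components of a bounded embedding $u$. The matrix $(Y_\alpha u^i)$ has rank $n$, so the brackets determine $A$. Then \eqref{equation_martingale} determines $b$, since a predictable local martingale of finite variation is constant.
\end{proof}

The triplet of $Z$ in its own filtration will be called its \emph{natural triplet}. A filtration $\cF$ is \emph{generalized natural} for $Z$ if the $\cF$-triplet of $Z$ is predictable for the filtration of $Z$ \cite[Definition 3.7]{ADMU}. In that case it is the natural triplet. Indeed $\xi$ and $\mu$ do not depend on the filtration. The local martingales $\xi-b$ and $\int p\,d(\mu-\nu)$, for $p\in C_c(N\setminus\{1_N\})$, have bounded jumps, so they remain local martingales in any smaller filtration to which they are adapted.

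We write the natural triplet as $c(Z)$, where $c$ is a fixed predictable functional on path space. Every process $W$ with the law of $Z$ has natural triplet $c(W)$. We say that $c$ \emph{determines the law} of $Z$ if, conversely, every semimartingale $W$ starting at $1_N$ with natural triplet $c(W)$ has the law of $Z$.

\subsection{The criterion for gauge symmetry}

Let $\Xi_g$ be a smooth action of a Lie group $\cG$ on $N$ which fixes $1_N$. A \emph{gauge process} is a locally bounded $\cF$-predictable process $G$ in $\cG$, and $Z^G$ is defined by $dZ^G=\Xi_G(dZ)$.

\begin{definition}
$\cG$ is a \emph{gauge symmetry group} of $Z$, with respect to $\cF$, if $Z^G$ has the law of $Z$ for every gauge process $G$.
\end{definition}

As in \cite{ADMU}, the coefficients $\Upsilon_g$ and $O_g$ are defined by the following identities at $1_N$:
\begin{equation}\label{equation_jet}
Y_\beta(f\circ\Xi_g)=\Upsilon^\alpha_{g,\beta}Y_\alpha f,\qquad
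Y_\gamma Y_\beta(f\circ\Xi_g)=\Upsilon^\delta_{g,\gamma}\Upsilon^\alpha_{g,\beta}Y_\delta Y_\alpha f+O^\alpha_{g,\beta\gamma}Y_\alpha f.
\end{equation}
We denote by $G\cdot(b,A,\nu)$ the triplet $(\tilde b,\tilde A,\tilde\nu)$ given by
\begin{align}
d\tilde b^\alpha&=\Upsilon^\alpha_{G,\beta}\,db^\beta+\frac12O^\alpha_{G,\beta\gamma}\,dA^{\beta\gamma}
+\int_N\big(h^\alpha(\Xi_G(z))-\Upsilon^\alpha_{G,\beta}h^\beta(z)\big)\,\nu(dt,dz),\label{equation_drift}\\
d\tilde A^{\alpha\beta}&=\Upsilon^\alpha_{G,\gamma}\Upsilon^\beta_{G,\delta}\,dA^{\gamma\delta},\qquad\qquad\tilde\nu=\Xi_{G*}\nu,\nonumber
\end{align}
where $\Xi_{G*}\nu$ is the image of $\nu$ under $(t,z)\mapsto(t,\Xi_{G_t}(z))$.

\begin{theorem}\label{theorem_main}
Let $\cF$ be a generalized natural filtration for $Z$. If $\cG$ is a gauge symmetry group of $Z$, then
\begin{equation}\label{equation_criterion}
c(Z^G)=G\cdot c(Z)\qquad\text{almost surely}
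\end{equation}
for every gauge process $G$ such that $\cF$ is generalized natural for $Z^G$ as well. Conversely, if $c$ determines the law of $Z$, then $Z^G$ has the law of $Z$ whenever \eqref{equation_criterion} holds. In that case \eqref{equation_criterion} for all $G$ makes $\cG$ a gauge symmetry group.
\end{theorem}

The proof rests on the transformation rule for triplets.

\begin{lemma}\label{lemma_transform}
If $Z$ has $\cF$-triplet $(b,A,\nu)$, then $Z^G$ has $\cF$-triplet $G\cdot(b,A,\nu)$.
\end{lemma}
\begin{proof}
By \eqref{equation_change} the jump measure of $Z^G$ is $\Xi_{G*}\mu$. Since $G$ is predictable, its compensator is $\Xi_{G*}\nu$. Again by \eqref{equation_change}, $\int k^\alpha(dZ^G)=\int(k^\alpha\circ\Xi_G)(dZ)$, and we expand this by \eqref{equation_Ito} and \eqref{equation_jet}. The second derivatives of $k^\alpha$ drop out, because $A$ is symmetric and $(Y_\beta Y_\gamma+Y_\gamma Y_\beta)k^\alpha(1_N)=0$. So the process $\xi$ of $Z^G$ is
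$$\tilde\xi^\alpha=\int\Upsilon^\alpha_{G,\beta}\,d\xi^\beta+\frac12\int O^\alpha_{G,\beta\gamma}\,dA^{\beta\gamma}
+\sum\big(h^\alpha(\Xi_G(\Delta Z))-\Upsilon^\alpha_{G,\beta}h^\beta(\Delta Z)\big).$$
The sum has finite variation and locally bounded jumps, so it is compensated by the corresponding integral against $\nu$. Hence $\tilde\xi$ has predictable part $\tilde b$ and continuous bracket $\tilde A$, and Lemma \ref{lemma_triplet} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Lemma \ref{lemma_transform} the $\cF$-triplet of $Z^G$ is $G\cdot c(Z)$. If $Z^G$ has the law of $Z$, its natural triplet is $c(Z^G)$, and the two agree when $\cF$ is generalized natural for $Z^G$. Conversely, \eqref{equation_criterion} says that the $\cF$-triplet of $Z^G$ is $c(Z^G)$. This is predictable for the filtration of $Z^G$, so it is the natural triplet. If $c$ determines the law, $Z^G$ has the law of $Z$.
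\end{proof}

\begin{remark}\upshape
In \cite{ADMU} the pair $(Z,G)$ is the coordinate $\omega=(\omega_A,\omega_B)$ of a canonical space with law $\mathbb P$, and $\mathbb P'$ is the image of $\mathbb P$ under $\Lambda:(Z,G)\mapsto(Z^G,G)$. By \eqref{equation_change} we have $dZ=\Xi_{G^{-1}}(dZ^G)$, so $\Lambda$ has an almost sure inverse $\Lambda'$. Then \eqref{equation_criterion} takes the form used there,
$$c(\omega_A)=\omega_B\cdot c\big(\pi_A(\Lambda'(\omega))\big)\qquad\text{for $\mathbb P'$-almost every }\omega.$$
If the right-hand side depends on $\omega_A$ only, the exceptional set is a set of paths. It is null for the law of $Z^G$, which is the law of $Z$. This is the assertion on null sets in \cite[Theorem 3.8]{ADMU}.
\end{remark}

\subsection{Two complements to the criterion}

In the sufficiency part of Theorem \ref{theorem_main} it is enough to assume \eqref{equation_criterion} for the gauge processes of the necessity part, and even for far fewer. For exchangeable and rotatable processes, the passage from deterministic to predictable transformations is a theme of \cite[Chapter 4]{Kallenberg}. By a \emph{step function} we mean a deterministic gauge process which is constant on each interval of a finite partition $(0,t_1],\dots,(t_l,\infty)$.

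\begin{proposition}\label{proposition_step}
Let $\cF$ be generalized natural for $Z$. Then it is generalized natural for $Z^\sigma$, for every step function $\sigma$. If $c$ determines the law of $Z$ and \eqref{equation_criterion} holds for step functions, then $\cG$ is a gauge symmetry group of $Z$.
\end{proposition}
\begin{proof}
Each of $Z$ and $Z^\sigma$ solves an SDE with deterministic coefficient driven by the other. So they generate the same filtration, for which $\sigma\cdot c(Z)$ is predictable. This proves the first claim.

For two gauge processes $G,G'$, the pair $(Z^G,Z^{G'})$ solves a canonical SDE on $N\times N$, as one sees from \eqref{equation_SDE} in a product embedding. By \eqref{equation_canonical}, $R=(Z^G)^{-1}Z^{G'}$ satisfies, for $f\in\cinf_c(N)$,
$$f(R)-f(1_N)=\int\big[f(q(dZ)R_-)-f(R_-)\big],\qquad q(z)=(Z^G_-)^{-1}\,\Xi_G(z)^{-1}\,\Xi_{G'}(z)\,Z^G_-.$$
Expanding the right-hand side by \eqref{equation_Ito}, we obtain two facts.
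\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item On the event where $G=G'$ on $(0,t]$ we have $Z^G=Z^{G'}$ on $[0,t]$ almost surely, since all the integrands vanish on that event.
\item If $G'\to G$ pointwise along a sequence with values in one compact set, then $Z^{G'}\to Z^G$ locally uniformly in probability. Indeed $q$ tends to the constant map $1_N$ together with its derivatives, with locally uniform bounds, and the right-invariant derivatives of $y\mapsto f(yx)$ are bounded uniformly in $x$. So the integrands and summands in \eqref{equation_Ito} tend to $0$. The integrands are dominated by a locally bounded process, and along each path all but finitely many summands are dominated by a multiple of $|k(\Delta Z)|^2$. Dominated convergence gives $f(R)\to f(1_N)$ for every $f$, and so $R\to1_N$.
\end{enumerate}
Call $G$ elementary if its paths range over finitely many step functions $\sigma$. By (a), $Z^G=Z^\sigma$ on $\{G=\sigma\}$. Hence $G$ satisfies \eqref{equation_criterion}, and $Z^G$ has the law of $Z$ by Theorem \ref{theorem_main}. By (b) this last property is stable under pointwise limits in a compact set. By the monotone class theorem it extends to predictable $G$ with finitely many values, and then to predictable $G$ with values in a compact set. A general $G$ is replaced by $1_{\cG}$ after a localizing time $\tau_k$, and (a) allows us to let $k\to\infty$.
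\end{proof}

We turn to the drift. With $z'=\Xi_G(z)$, the last term of \eqref{equation_drift} becomes
\begin{equation}\label{equation_printed}
\int_N\big(h^\alpha(z')-\Upsilon^\alpha_{G,\beta}h^\beta(\Xi_{G^{-1}}(z'))\big)\,\tilde\nu(dt,dz').
\end{equation}
In \cite[Theorem 3.8 and Lemma 3.9]{ADMU} this term is printed with $\nu$ in place of $\tilde\nu$. By the next result the necessity part holds in the printed form too. The truncation argument is that of Simons \cite{Simons}. For the restrictions which invariance under predictable rotations puts on a continuous semimartingale, see \cite{DV}.

\begin{proposition}\label{proposition_invariant}
If $\cG$ is a gauge symmetry group of $Z$, then $\Xi_{G*}\nu=\nu$ for every gauge process $G$.
\end{proposition}
\begin{proof}
Fix $g\in\cG$ and $0\le p\in C_c(N\setminus\{1_N\})$. The process $V=\sum(p\circ\Xi_g-p)(\Delta Z)$ is locally bounded. Let $\tau\le t$ be a stopping time up to which $V$ is bounded, and let $G'$ equal $g$ on $(0,\tau]$ and $1_{\cG}$ afterwards. The variables $L=\sum_{s\le t}p(\Delta Z_s)$ and $L'=\sum_{s\le t}p(\Delta Z^{G'}_s)$ have the same law, and $L'-L=V_\tau$. By dominated convergence,
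$$\mathbb E[V_\tau]=\lim_{m\to\infty}\mathbb E[L'\wedge m-L\wedge m]=0.$$
Thus $V$ is a local martingale, and its compensator $\int(p\circ\Xi_g-p)\,d\nu$ vanishes. Letting $p$ and $g$ run through countable dense sets we find that, almost surely, $\Xi_{g*}\nu=\nu$ for all $g$. The claim follows on approximating each path of $G$ by Borel functions with finitely many values.
\end{proof}

\begin{remark}\label{remark_example}\upshape
With $\nu$ in place of $\tilde\nu$ in \eqref{equation_printed}, the sufficiency part is false. Let $N=\mathbb C$, let the group $\cG$ of cube roots of unity act by multiplication, and let $Z_t=t+\Pi_t$ with $\Pi$ a standard Poisson process. Choose $h$ with $h(1)=1$ and $h=0$ at the other two roots. For a path $\omega$, let $\lambda_t$ be the left derivative at $t$ of $s\mapsto\omega(s-)$ if it exists and lies in $\cG$, and $\lambda_t=1$ otherwise. Define $c$ by
$$A=0,\qquad\nu=dt\,\delta_{\lambda_t}(dz),\qquad db=\big(2\lambda_t+1-\lambda_th(\lambda_t^{-1})\big)\,dt.$$
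Then $c(Z)$ is the triplet of $Z$. A process $W$ with triplet $c(W)$ has derivative $2\lambda+1$ at almost every time at which $\lambda\ne1$. This derivative also equals $\lambda$, which is impossible since $-1\notin\cG$. So $\lambda=1$ almost everywhere, and $c$ determines the law. Along $Z^G=\int G\,dZ$ we have $\lambda=G$ almost everywhere, so the printed identities hold for every $G$. Yet $gZ$ does not have the law of $Z$ when $g\ne1$.
\end{remark}

\section{Time symmetries}\label{section_time}

Let $\Gamma$ be a smooth action of the multiplicative group $(0,\infty)$ on $N$ which fixes $1_N$. Let $r$ be a locally bounded predictable process in $(0,\infty)$ such that $\beta_t=\int_0^tr_s\,ds$ maps $\R_+$ onto itself. Denote by $H_\beta$ the time change $H_\beta(U)_t=U_{\beta^{-1}(t)}$ of processes, random measures and filtrations. A continuous time change preserves semimartingales, local martingales and predictability, and commutes with stochastic integrals, brackets and compensators \cite[Chapter X]{Jacod}. By \eqref{equation_integral}, it therefore carries solutions to solutions and triplets to triplets.

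Put $Z^{[r]}=H_\beta(\tilde Z)$, where $d\tilde Z=\Gamma_r(dZ)$. The action $\Gamma$ is a \emph{time symmetry} of $Z$ if $Z^{[r]}$ has the law of $Z$ for every such $r$. We define $r\cdot(b,A,\nu)$ as in \eqref{equation_drift}, with $\Gamma$ in place of $\Xi$. The following is \cite[Theorem 4.7]{ADMU}, with the drift term corrected as in \eqref{equation_printed}.

\begin{theorem}
Theorem \ref{theorem_main} and Proposition \ref{proposition_step} hold for time symmetries, with $Z^G$ replaced by $Z^{[r]}$ in the filtration $H_\beta(\cF)$, and \eqref{equation_criterion} replaced by $c(Z^{[r]})=H_\beta(r\cdot c(Z))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma_transform} the $H_\beta(\cF)$-triplet of $Z^{[r]}$ is $H_\beta(r\cdot c(Z))$, so the proof of Theorem \ref{theorem_main} applies as it stands. In the proof of Proposition \ref{proposition_step}, a step function gives a deterministic time change, and in (a) the two processes agree on $[0,\beta_t]$. In (b) the time changes and their inverses converge locally uniformly. The time changed processes then converge in probability for the Skorokhod topology, which is enough to preserve the law.
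\end{proof}

\section{Symmetries of canonical SDEs}\label{section_symmetry}

Suppose that $Z$ has the gauge symmetry $\Xi$ and the time symmetry $\Gamma$ with respect to $\cF$, and let $(X,Z)$ solve the canonical SDE $\Psi:M\times N\to M$. A \emph{stochastic transformation} $T=(\Phi,B,\eta)$ consists of a diffeomorphism $\Phi:M\to M'$ and smooth maps $B:M\to\cG$ and $\eta:M\to(0,\infty)$. If one of the two symmetries is absent, one takes $B=1_{\cG}$ or $\eta=1$. Put
$$S_x=\Xi_{B(x)}\circ\Gamma_{\eta(x)},\qquad d\hat Z=S_{X_-}(dZ),\qquad\beta_t=\int_0^t\eta(X_s)\,ds.$$
The actions of $T$ on solutions and on equations are defined by
\begin{equation}\label{equation_action}
P_T(X,Z)=H_\beta\big(\Phi(X),\hat Z\big),\qquad E_T(\Psi)\big(\Phi(x),S_x(z)\big)=\Phi(\Psi(x,z)).
\end{equation}
If $X$ explodes or $\beta$ is bounded, $X$ is stopped on leaving a relatively compact open set, and the equations for $X$ are read up to that time.

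\begin{theorem}\label{theorem_action}
The pair $(X',Z')=P_T(X,Z)$ solves the canonical SDE $E_T(\Psi)$, and $Z'$ has the law of $Z$.
\end{theorem}
\begin{proof}
For $f\in\cinf(M')$, equations \eqref{equation_change}, \eqref{equation_action} and \eqref{equation_canonical} give
\begin{align*}
\int\big[f\big(E_T(\Psi)(\Phi(X_-),d\hat Z)\big)-f(\Phi(X_-))\big]
&=\int\big[f\big(\Phi(\Psi(X_-,dZ))\big)-f(\Phi(X_-))\big]\\
&=f(\Phi(X))-f(\Phi(X_0)).
\end{align*}
So $(\Phi(X),\hat Z)$ solves $E_T(\Psi)$, and so does its time change.

Let $W=Z^{[r]}$ with $r=\eta(X_-)$. For $D\in\cF_0$, the density equal to $r$ on $D$ and to $1$ elsewhere produces the process equal to $W$ on $D$ and to $Z$ elsewhere. By time symmetry this process has the law of $Z$. Hence $(X_0,W)$ has the law of $(X_0,Z)$. By the first part, applied to $(\mathrm{id},1_{\cG},\eta)$, the process $H_\beta(X)$ solves an SDE driven by $W$. Thus $B(H_\beta(X)_-)$ is a predictable functional $G(X_0,W)$, and $Z'=W^{G(X_0,W)}$ by \eqref{equation_change}. This has the law of $Z^{G(X_0,Z)}$, which is the law of $Z$ by gauge symmetry.
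\end{proof}

When $M'=M$, the transformation $T$ is a \emph{symmetry} of $\Psi$ if $P_T$ maps the solutions of $\Psi$ with the given law of the noise to solutions of $\Psi$. The next theorem contains \cite[Theorems 5.9 and 5.11]{ADMU}. The assumption made there that the first jump time is strictly positive is not needed.

\begin{theorem}
If $E_T(\Psi)=\Psi$, then $T$ is a symmetry of $\Psi$. The converse holds if, with positive probability, the support of $\nu$ is $\R_+\times N$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{theorem_action}. For the second we must show that the open set
$$Q=\{(x,z):\ \Psi(\Phi(x),S_x(z))\ne\Phi(\Psi(x,z))\}$$
is empty. Suppose that $(x_0,z_0)\in Q$, and let $X$ be the solution starting at $x_0$, defined up to a stopping time $\tau>0$. Since $P_T(X,Z)$ solves $\Psi$, comparing jumps shows that $(X_{t-},\Delta Z_t)\notin Q$ for $t\le\tau$. The predictable set $\{(t,z):0<t\le\tau,\ (X_{t-},z)\in Q\}$ is thus almost surely null for $\mu$, and so for $\nu$. By right continuity of $X$ it contains $(0,\varepsilon)\times U$, for a random $\varepsilon>0$ and a neighbourhood $U$ of $z_0$. This contradicts the assumption on the support.
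\end{proof}

\begin{remark}\upshape
If $\Xi$ and $\Gamma$ commute, a one-parameter group $T_a$ of stochastic transformations defines a flow $(x,z)\mapsto(\Phi_a(x),S_{a,x}(z))$ on $M\times N$. By \eqref{equation_action}, $E_{T_a}(\Psi)=\Psi$ for all $a$ means that $\Psi$ intertwines this flow with $\Phi_a$. This holds exactly when the two generators are $\Psi$-related, which in coordinates is the system of determining equations of \cite{ADMU}.
\end{remark}

\end{document}
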